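\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\td}{\mathrm{d}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[]{A short classification of Hermitian ALE gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Araneda and Lucietti that Eguchi-Hanson is the only toric Hermitian non-K\"ahler ALE gravitational instanton. We use only the circle action that comes with the Hermitian structure. Computing the volume of the conformal K\"ahler metric in two ways shows that the fixed point set is a single surface, and the maximum principle then determines the metric. The torus plays no role, so the result holds without the toric assumption, as conjectured by Li.
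\end{abstract}

\maketitle

\section{Introduction}

In this note a gravitational instanton is a complete, connected, Ricci-flat four-manifold $(M,g)$ with decaying curvature. It is asymptotically locally Euclidean (ALE) if it is modelled at infinity on a flat cone $\mathbb{R}^4/\Gamma$. The simplest non-flat example is due to Eguchi and Hanson \cite{EH}, and Kronheimer \cite{Kronheimer} found all the hyper-K\"ahler ones. Gibbons \cite{Gibbons} and Bando, Kasue and Nakajima \cite{BKN} conjectured that there are no other simply-connected examples. A natural test case is that of Hermitian non-K\"ahler instantons, by which we mean those with an orthogonal complex structure that is not parallel. For these the expected answer is the following.

\begin{conjecture}[Li \cite{Li}]\label{conj}
Eguchi-Hanson, with its orientation reversed, is the only Hermitian non-K\"ahler ALE instanton.
\end{conjecture}

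Li proved this for $\Gamma\subset SU(2)$, by compactifying $M$ to a log del Pezzo surface and classifying the surfaces that can occur. Araneda and Lucietti \cite{AL} proved it for toric instantons, with no condition on $\Gamma$. Their argument is modelled on the work of Biquard and Gauduchon \cite{BG} in the asymptotically locally flat (ALF) case. It encodes the metric in an axisymmetric harmonic function by means of Tod's ansatz \cite{Tod}, shows that Weyl-Papapetrou coordinates are global, finds the harmonic function from its behaviour on the axis and at infinity (the latter via the conformal Killing-Yano equation), and then solves the regularity conditions on the rods. More recently, Andersson, Dahl and Nilsson \cite{ADN} showed that a toric ALE instanton, Hermitian or not, is hyper-K\"ahler when $\Gamma$ is conjugate to a subgroup of $SU(2)$.

Our aim is to prove the theorem of Araneda and Lucietti without any of these steps. The argument never uses the torus, or simple connectivity, and so it gives the following.

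\begin{theorem}\label{thm:main}
Let $(M,g)$ be a smooth Ricci-flat ALE instanton, and let $J$ be an orthogonal complex structure on $M$ that is not parallel. Then $(M,g)$ is the Eguchi-Hanson instanton, and the orientation of $J$ is opposite to the hyper-K\"ahler one.
\end{theorem}

This contains \cite[Theorem 1.2]{AL} and establishes Conjecture \ref{conj}.

The idea is as follows. There is a function $\Omega>0$ such that $\Omega^2g$ is K\"ahler, and $\Omega$ is the moment map of a circle action. Suitably normalised, it satisfies $\Delta\Omega=-2\Omega^4$, and we read this equation in two ways. Evaluated at a fixed point, it says that $\Omega^2$ is the sum of the two weights there, and hence an integer. Integrated over $M$, it gives the K\"ahler volume, which is also the area under the concave graph of the Duistermaat-Heckman function. Inscribing a triangle under this graph shows that, if $\Omega$ has a saddle point, then $\Omega\leq2$. The three resulting values of $\max\Omega$ are quickly excluded. Without saddle points, the maximum principle makes $\Delta(\Omega^{-1})$ constant, and the metric can be written down.

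Several ingredients have earlier sources. The local theory is Derdzi\'nski's \cite{Derdzinski}. Li \cite{Li} found the circle action, using his compactification, and studied its weights; we give a direct proof that it exists. The equation for $\Omega$ was integrated by parts in \cite{AL} to fix a sign. Relating the fixed points of a Killing field to data at infinity goes back to Gibbons and Hawking \cite{GH}, and was used for ALF uniqueness theorems in \cite{AADNS}. The Duistermaat-Heckman function \cite{DH} and the tracking of isotropy groups along the gradient flow are standard tools for Hamiltonian circle actions in four dimensions, see Karshon \cite{Karshon}. As far as we know, the triangle bound and its combination with integrality are new. Apart from textbook facts, we quote only the local Proposition \ref{prop:local} and, in the appendix, Yau's Liouville theorem.

\section{Local structure of Hermitian instantons}

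Let $(M,g,J)$ be a connected Ricci-flat Hermitian four-manifold, oriented by $J$, with fundamental form $\omega=g(J\cdot,\cdot)$ and self-dual Weyl tensor $\cW^+$. The Lee form $\theta$ is defined by $\td\omega=-2\theta\wedge\omega$, and it vanishes identically iff $J$ is parallel. We put $\kappa:=3\langle\cW^+\omega,\omega\rangle$ and $\Delta:=\nabla^a\nabla_a$. The following facts combine the Riemannian Goldberg-Sachs theorem with results of \cite{Derdzinski}. They can be found, with these conventions, in \cite[\S1.1, Propositions 1 and 2]{AG}.

\begin{prop}\label{prop:local}
The 2-form $\td\theta$ is anti-self-dual, and
\begin{equation}\label{eq:kappa}
\kappa=-6\,(\Div\theta+|\theta|^2).
\end{equation}
If $\cW^+\not\equiv0$, then $\kappa$ has no zeros, $\theta=\frac13\td\log|\kappa|$, and $J\nabla(\kappa^{-1/3})$ is a holomorphic Killing field.
\end{prop}

If $g$ is complete and $\cW^+\equiv0$ then $J$ is parallel, as we show in Appendix \ref{app}. We therefore assume from now on that $\cW^+\not\equiv0$, and define
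\[
\Omega:=(\kappa/12)^{1/3},\qquad z:=\Omega^{-1},\qquad X:=\nabla z,\qquad \xi:=JX .
\]
Then $\xi$ is a holomorphic Killing field. It preserves $z$, and hence commutes with $X$. Since $\theta=\td\Omega/\Omega$, the metric $\hat g:=\Omega^2g$ is K\"ahler, with K\"ahler form $\hat\omega=\Omega^2\omega$, and $\iota_\xi\hat\omega=\td\Omega$. The Ricci tensor of $\hat g$ is $J$-invariant and equals $2z^{-1}\nabla^2z$ plus a multiple of $g$, so the Hessian $\nabla^2z$ is $J$-invariant. Finally, \eqref{eq:kappa} becomes
\begin{equation}\label{eq:Omega}
\Delta\Omega=-2\Omega^4 .
\end{equation}
In terms of $h:=\Delta z$ and $v:=|X|^2=|\xi|^2$, this reads
\begin{equation}\label{eq:h}
h=\frac{2v}{z}+\frac{2}{z^2}.
\end{equation}

\begin{example}[Eguchi-Hanson]\label{ex:EH}
Write the round metric on $S^3/\{\pm1\}$ as $\eta^2+\sigma$, where $\eta$ is dual to the unit Hopf field. Up to scale, the Eguchi-Hanson instanton is the metric completion of
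\begin{equation}\label{eq:EH}
g=\frac{\td\varrho^2}{f}+\varrho^2(f\eta^2+\sigma),\qquad f=1-\frac{2}{\varrho^4},\qquad \varrho^4>2 .
\end{equation}
For its Hermitian non-K\"ahler structure one has $z=\varrho^2/2$, $v=\varrho^2f$ and $h=4$.
\end{example}

We will recognise this metric by the constancy of $h$, using the next lemma. On the open set $\{\xi\neq0\}$, let $H$ be the orthogonal complement of $X$ and $\xi$, and let $\approx$ denote equality up to terms that are locally bounded by a multiple of $|\nabla h|$.

\begin{lemma}\label{lem:h}
On $\{\xi\neq0\}$ we have $\Delta h\approx0$ and $\nabla^2z\approx\alpha\, g|_{H^\perp}+\beta\, g|_H$, where
\[
\alpha:=\frac h4+\frac1{2z^2},\qquad \beta:=\frac h4-\frac1{2z^2}=\frac{v}{2z}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:h}, $v=\frac12zh-z^{-1}$, and so
\begin{equation}\label{eq:dv}
2\nabla_XX=\nabla v=2\alpha X+\tfrac12z\nabla h .
\end{equation}
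Thus $\nabla^2z$ maps $X$ to $\alpha X$, up to the permitted error. Since $\nabla^2 z$ is symmetric and $J$-invariant, with trace $h=2\alpha+2\beta$, it has the stated form. Bochner's formula now gives
\[
\Delta v=2|\nabla^2z|^2+2\langle X,\nabla h\rangle\approx4(\alpha^2+\beta^2).
\]
On the other hand, taking the divergence of \eqref{eq:dv} and using $z^{-2}=\alpha-\beta$, we get
\[
\Delta v\approx2\alpha h-\frac{2v}{z^3}+\tfrac12z\Delta h=4\alpha(\alpha+\beta)-4\beta(\alpha-\beta)+\tfrac12z\Delta h .
\]
Comparing the two expressions gives $\Delta h\approx0$.
\end{proof}

\section{ALE asymptotics}

For a function on an exterior region of $\mathbb{R}^4$, with Cartesian coordinates $x$ and $r=|x|$, we write $f=O_k(r^{s})$ if $\partial^jf=O(r^{s-j})$ for $0\leq j\leq k$.

\begin{definition}
$(M,g)$ is ALE if the complement of a compact set is diffeomorphic to $\{r>r_0\}/\Gamma$, for a finite group $\Gamma\subset O(4)$ acting freely on $S^3$, in such a way that $g_{ij}=\delta_{ij}+O_k(r^{-\tau})$ for some $\tau>0$ and all $k$.
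\end{definition}

For the rest of the proof, $(M,g,J)$ is as in Theorem \ref{thm:main}. Curvature decay gives $\Omega^3=O(r^{-2-\tau})$. In particular $\Omega\to0$ at infinity, and by \eqref{eq:Omega} it has no local minimum, so $\Omega>0$.

\begin{prop}\label{prop:asymp}
After a constant rescaling of $g$, there is $\epsilon\in(0,\min(\tau,1))$ such that
\begin{equation}\label{eq:asymp}
z=\tfrac12r^2+O_2(r^{2-\epsilon}),\qquad \vol(M,\hat g)=\frac{4\pi^2}{|\Gamma|}.
\end{equation}
\end{prop}

\begin{proof}
Decreasing $\tau$, we may assume that it is irrational and less than $1$. Suppose that $\Omega=O(r^{-s})$ for some $s\in[\frac23,2)$, as is the case for $s=\frac23$. Interior estimates for \eqref{eq:Omega} on large annuli give $\Omega=O_3(r^{-s})$. Since $\Omega^3=O(r^{-2-\tau})$, the Euclidean Laplacian of $\Omega$ is then $O_1(r^{-2-s-\tau})$. Lift $\Omega$ to $\{r>r_0\}$ and cut it off to obtain a decaying function on $\mathbb{R}^4$, which is the Newtonian potential of its Laplacian. If $s+\tau<2$ this gives $\Omega=O(r^{-s-\tau})$, and we repeat the argument with $s+\tau$ in place of $s$. After finitely many steps $2<s+\tau<3$, and the potential then has the expansion
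\[
\Omega=Ar^{-2}+O_2(r^{-2-\epsilon}),\qquad \epsilon=s+\tau-2,
\]
for a constant $A$. Integrating \eqref{eq:Omega} over $M$ gives
\[
\vol(M,\hat g)=\int_M\Omega^4\,\td\!\vol_g=-\frac12\lim_{R\to\infty}\int_{r=R}\partial_r\Omega=\frac{2\pi^2A}{|\Gamma|},
\]
so $A>0$. Under $g\to c^2g$ we have $\Omega\to c^{-2/3}\Omega$ and $r\to cr$, hence $A\to c^{4/3}A$. We can therefore arrange that $A=2$.
\end{proof}

We keep this normalisation from now on.

\begin{prop}\label{prop:period}
The time $2\pi$ flow of $\xi$ is the identity.
\end{prop}

\begin{proof}
We work on $\{r>r_0\}\subset\mathbb{R}^4$, where $X=x+O_1(r^{1-\epsilon})$ by \eqref{eq:asymp}. Let $\Phi$ be the time $2\pi$ flow of the lift of $\xi$. Since $\xi$ is Killing,
\[
\nabla_\xi\xi=-\tfrac12\nabla v=-\nabla_XX=-x+O(r^{1-\epsilon}).
\]
The orbits of $\xi$, which lie in level sets of $z$, thus satisfy $\ddot x+x=O(r^{1-\epsilon})$. It follows that
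\begin{equation}\label{eq:close}
|\Phi(x)-x|=O(r^{1-\epsilon}).
\end{equation}

Now let $y(t)$ be an integral curve of $X$. Then $\Phi(y(t))$ is another one, because $[\xi,X]=0$. Their difference $\delta(t)$ satisfies $|\dot\delta-\delta|\leq C|y|^{-\epsilon}|\delta|$, and also $|\dot y-y|\leq C|y|^{1-\epsilon}$. If $|y(0)|$ is large enough, then $|y|$ increases and for all $t\geq0$
\[
|y(t)|\leq e^{(1+\epsilon/2)t}|y(0)|,\qquad |\delta(t)|\geq e^{(1-\epsilon/2)t}|\delta(0)| .
\]
As $(1+\epsilon/2)(1-\epsilon)<1-\epsilon/2$, this is compatible with \eqref{eq:close} only if $\delta(0)=0$. So the time $2\pi$ flow on $M$ is an isometry that fixes an open set pointwise, and is therefore the identity.
\end{proof}

\section{Global analysis of the circle action}

By Proposition \ref{prop:period}, $\xi$ generates an action of $\mathbb{R}/2\pi\mathbb{Z}$, not necessarily effective. Its fixed points are the critical points of $z$, and they form a compact set by \eqref{eq:asymp}.

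At a fixed point $p$ we have $\nabla\xi=J\circ\nabla^2z$. So if $\nabla^2z$ has eigenvalues $a_p,a_p,b_p,b_p$ with $a_p\geq b_p$, the action in normal coordinates is $\mathrm{diag}(e^{ia_ps},e^{ib_ps})$. The weights $a_p,b_p$ are therefore integers, and \eqref{eq:h} gives
\begin{equation}\label{eq:weights}
a_p+b_p=\Omega_p^2>0,\qquad \Omega_p:=\Omega(p).
\end{equation}
In particular $a_p>0$, and there are three possibilities:
\begin{itemize}
\item $b_p>0$, and $p$ is an isolated local minimum of $z$;
\item $b_p=0$, and $p$ lies on a fixed surface of local minima;
\item $b_p<0$, and $p$ is an isolated critical point of index 2, which we call a \emph{saddle}.
\end{itemize}
Thus $z$ is a proper positive Morse-Bott function with no critical points of index 1. Components of its sublevel sets can never merge, so, $M$ being connected, the local minima form a single point or a single connected surface. We call this set $Q$, and write $a_0,b_0$ for its weights and $\Omega_0=\max\Omega$ for the value of $\Omega$ on it. The saddles form a finite set $\Sigma$.

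The push-forward under $\Omega$ of the volume measure of $\hat g$, divided by its total mass, is a probability measure on $(0,\Omega_0]$. Its density is given by the Duistermaat-Heckman formula \cite{DH}, whose standard proof by Stokes' theorem (cf.~\cite{AB}) we include.

\begin{prop}\label{prop:DH}
This probability measure has density
\begin{equation}\label{eq:D}
D(t)=t-|\Gamma|\sum_{p\in\Sigma}\frac{(t-\Omega_p)_+}{|a_pb_p|},\qquad 0<t<\Omega_0,
\end{equation}
where $s_+:=\max(s,0)$. Moreover, if $Q$ is a point then
\begin{equation}\label{eq:balance}
\frac{\Omega_0}{a_0b_0}=\sum_{p\in\Sigma}\frac{\Omega_p}{|a_pb_p|}.
\end{equation}
\end{prop}

\begin{proof}
Let $I=(0,\infty)$ if $Q$ is a point and $I=(0,\Omega_0)$ otherwise, and take $P\in C^\infty_c(I)$. Away from the fixed points put $\eta:=g(\xi,\cdot)/v$. Then $\eta(\xi)=1$ and $\iota_\xi\td\eta=0$, and any 4-form $\Theta$ equals $\eta\wedge\iota_\xi\Theta$. Hence
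\[
\td\eta\wedge\td\eta=0,\qquad \td\eta\wedge\hat\omega=\eta\wedge\td\Omega\wedge\td\eta,\qquad \tfrac12\hat\omega^2=\eta\wedge\td\Omega\wedge\hat\omega,
\]
and consequently
\[
\td\big(P(\Omega)\,\eta\wedge\td\eta+P'(\Omega)\,\eta\wedge\hat\omega\big)=-\tfrac12P''(\Omega)\,\hat\omega^2 .
\]
Integrate this over the complement of small balls about the isolated fixed points. As the ball about $p$ shrinks, the boundary integral of $P'(\Omega)\,\eta\wedge\hat\omega$ tends to zero. That of $\eta\wedge\td\eta$ tends to its value for the linear action on $\mathbb{C}^2$, which is $4\pi^2/(a_pb_p)$. Dividing by the volume in \eqref{eq:asymp}, we find that, as distributions on $I$,
\[
D''=|\Gamma|\sum_{p\ \mathrm{isolated}}\frac{\delta_{\Omega_p}}{a_pb_p}.
\]
In particular $D$ is affine near $t=0$. By \eqref{eq:asymp}, as $t\to0$,
\[
\vol(\{\Omega<t\},\hat g)\sim\frac{2\pi^2}{|\Gamma|}\int_{\sqrt{2/t}}^\infty\Big(\frac2{r^2}\Big)^4r^3\,\td r=\frac{t^2}{2}\vol(M,\hat g),
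\]
so $D(t)=t$ for small $t$. This gives \eqref{eq:D}, and there is no mass at $\Omega_0$ since $Q$ has zero volume.

If $Q$ is a point, \eqref{eq:D} extends to all $t>0$ once the term $|\Gamma|(t-\Omega_0)_+/(a_0b_0)$ is added. For $t>\Omega_0$ the result is an affine function that must vanish identically, and its constant term gives \eqref{eq:balance}.
\end{proof}

\section{Classification}

We first determine the fixed point set.

\begin{lemma}\label{lem:fixed}
There are no saddles, and $Q$ is a surface with weights $(2,0)$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma\neq\emptyset$, and let $\Omega_1<\Omega_0$ be the least value of $\Omega$ on $\Sigma$. By \eqref{eq:D}, the nonnegative function $D$ is concave and $D(\Omega_1)=\Omega_1$. The region under its graph has area 1 and contains the triangle with base $[0,\Omega_0]$ and apex $(\Omega_1,\Omega_1)$. Hence
\begin{equation}\label{eq:triangle}
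\Omega_0\Omega_1\leq2 .
\end{equation}
If equality holds then the region is the triangle, so $\Omega_p=\Omega_1$ at every saddle.

By \eqref{eq:weights}, $\Omega_1^2<\Omega_0^2$ are positive integers. So \eqref{eq:triangle} forces $\Omega_1=1$ and $\Omega_0^2\in\{2,3,4\}$. The weights of a saddle with $\Omega_p=1$ sum to 1 and are therefore coprime, so the action is effective. Then $a_0$ and $b_0$ are also coprime, since an isometry that fixes a point and its tangent space is the identity. As $a_0+b_0\geq2$, this rules out $b_0=0$. Thus $Q$ is a point and \eqref{eq:balance} holds.

If $\Omega_0=\sqrt2$ then the right side of \eqref{eq:balance} is rational, and if $\Omega_0=\sqrt3$ it lies in $\mathbb{Q}(\sqrt2)$. Both are impossible. Hence $\Omega_0=2$ and $(a_0,b_0)=(3,1)$, and equality holds in \eqref{eq:triangle}. Every saddle then has $\Omega_p=1$ and weights $(m_p+1,-m_p)$ with $m_p\geq1$, and \eqref{eq:balance} reads
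\begin{equation}\label{eq:last}
\sum_{p\in\Sigma}\frac1{m_p(m_p+1)}=\frac23 .
\end{equation}
The level sets $\{\Omega=t\}$ with $1<t<2$ are identified equivariantly by the gradient flow. For $t$ near 2, the linear model at $Q$ shows that exactly one orbit in the level set is not free, and that its isotropy group is $\mathbb{Z}_3$. For $t$ near 1, the linear model at each saddle $p$ gives an orbit close to $p$ with isotropy group $\mathbb{Z}_{m_p}$. So $m_p=1$ for all $p$, with at most one exception, for which $m_p=3$. The sum in \eqref{eq:last} is then $N/2$ or $N/2+1/12$ for an integer $N$, and neither can equal $2/3$.

Therefore $\Sigma=\emptyset$, and \eqref{eq:balance} shows that $Q$ is not a point. Now $D(t)=t$ has integral 1 over $(0,\Omega_0)$, so $a_0=\Omega_0^2=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:fixed} we have $h=2(a_0+b_0)=4$ on $Q$, and by \eqref{eq:asymp} we have $h\to4$ at infinity. On the connected set $M\setminus Q$, where $\xi\neq0$, Lemma \ref{lem:h} shows that $\Delta h=\langle B,\nabla h\rangle$ for a locally bounded vector field $B$. The strong maximum principle gives $h\equiv4$. Hence
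\[
v=2z-z^{-1},
\]
and the formula for $\nabla^2z$ in Lemma \ref{lem:h} is exact.

Since $X(z)=v$ depends only on $z$, the flow of $X$ permutes the level sets of $z$. It identifies $M\setminus Q$ with $(1/\sqrt2,\infty)\times S$, where $S$ is compact and connected. This flow is holomorphic, as $X=-J\xi$, so it preserves $H$, which is the largest $J$-invariant subbundle tangent to the level sets. It also preserves $X$ and $\xi$, and hence $\eta=g(\xi,\cdot)/v$. On $H$ we have $\mathcal{L}_Xg=2\beta g=(v/z)g$, so it preserves $\sigma:=(2z)^{-1}g|_H$ as well. Therefore
\begin{equation}\label{eq:final}
g=\frac{\td z^2}{v}+v\,\eta^2+2z\,\sigma,
\end{equation}
where $\eta$ and $\sigma$ are tensors on $S$ that do not depend on $z$.

Consider the level sets of $z$ in the rescaled metric $g/(2z)$, and let $z\to\infty$. Their induced metrics converge smoothly to $\gamma:=\eta^2+\sigma$. Their principal curvatures $\alpha\sqrt{2z/v}$ and $\beta\sqrt{2z/v}$ tend to 1, and the ambient curvature tends to 0. By the Gauss equation, $\gamma$ has constant curvature 1.

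Thus $(S,\gamma)=S^3/G$ for a group $G$ acting freely. The Killing field $\xi$ has unit length for $\gamma$, so it lifts to the Hopf field $x\mapsto ix$ on $S^3\subset\mathbb{C}^2$ for a suitable complex structure, and $G\subset U(2)$. Every orbit of $\xi$ in $S$ has least period $\pi$, because the weights at $Q$ are $(2,0)$. Hence $-1\in G$. Moreover, if $e^{is}$ is an eigenvalue of an element of $G$, then the orbit through a corresponding eigenvector closes at time $s$, so $e^{is}=\pm1$. As $G$ acts freely, it follows that $G=\{\pm1\}$.

Setting $z=\varrho^2/2$ now turns \eqref{eq:final} into \eqref{eq:EH}. Since $M$ is the metric completion of $M\setminus Q$, it is the Eguchi-Hanson instanton. Finally, $\cW^+\neq0$ for the orientation of $J$, whereas $\cW^+=0$ for the hyper-K\"ahler orientation.
\end{proof}

\appendix

\section{The anti-self-dual case}\label{app}

Here we justify the assumption $\cW^+\not\equiv0$. The proof adapts an integration by parts that is familiar for compact Hermitian surfaces, cf.~\cite{Boyer}.

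\begin{lemma}
If $(M,g,J)$ is a complete Ricci-flat Hermitian four-manifold with $\cW^+\equiv0$, then $J$ is parallel.
\end{lemma}

\begin{proof}
Passing to the universal cover, we may assume that $M$ is simply connected. By Proposition \ref{prop:local}, $\td\theta$ is anti-self-dual and $\Div\theta=-|\theta|^2$. Let $B_R$ denote balls about a fixed centre, so that $\vol B_R\leq CR^4$ by Bishop's inequality. Take a Lipschitz function $\phi$ that equals 1 on $B_R$, vanishes outside $B_{2R}$ and has $|\td\phi|\leq1/R$. Then $\int\phi^2|\theta|^2=2\int\phi\langle\td\phi,\theta\rangle$, and Cauchy-Schwarz gives
\[
\int_{B_R}|\theta|^2\leq4\int|\td\phi|^2\leq CR^2 .
\]
Using this bound with $2R$ in place of $R$, we get
\begin{align*}
\int\phi^2|\td\theta|^2&=-\int\phi^2\,\td\theta\wedge\td\theta=2\int\phi\,\td\phi\wedge\theta\wedge\td\theta\\
&\leq C\Big(\int_{M\setminus B_R}\phi^2|\td\theta|^2\Big)^{1/2},
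\end{align*}
with $C$ independent of $R$. This shows first that $\td\theta\in L^2$, and then, letting $R\to\infty$, that $\td\theta=0$. So $\theta=\td w/w$ for a positive function $w$, and $\Delta w=w(\Div\theta+|\theta|^2)=0$. By Yau's theorem \cite{Yau}, positive harmonic functions on a complete manifold with nonnegative Ricci curvature are constant. Hence $\theta=0$.
\end{proof}

\end{document}
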